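\documentclass{amsart}

\usepackage{amsfonts, amssymb}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{alg}[thm]{Algorithm}
\numberwithin{equation}{section}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\SL}{{\rm SL_2}}
\newcommand{\PSL}{{\rm PSL_2}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Axis}{Axis}

\title[An elementary proof of Conder's test]{An elementary proof of Conder's test for discrete and free subgroups of ${\rm SL_2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An algorithm of Conder decides whether two elements of $\SL(K)$, for $K$ a non-archimedean local field, generate a discrete free group of rank two. We give a short proof of its correctness which uses neither the Bruhat-Tits tree nor any division into cases. Once one generator is diagonal, the stopping condition becomes a pair of inequalities for the diagonal entries of the other, and four ping pong sets can be written down from those entries. We also give a brief proof of the version for locally finite trees.
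\end{abstract}

\maketitle

\section{Introduction}

Whether two matrices in $\SL(\rr)$ generate a discrete free group of rank two can be settled by using Nielsen transformations to make their traces small; see \cite{EKL}. Conder \cite{C} found the counterpart of this procedure over a non-archimedean local field $K$. His algorithm shortens a generating pair $(X,Y)$, as measured by translation length $l$ on the Bruhat-Tits tree, until a generator has length zero or
\begin{equation}\label{stop}
0<l(X)\le l(Y)<l(X)+\min\{l(XY),l(X^{-1}Y)\}.
\end{equation}
His main theorem \cite[Theorem 4.2]{C} says that the algorithm halts with the right answer, and its substance is that \eqref{stop} implies the hypotheses of the Ping Pong Lemma.

The proof in \cite{C} goes from traces to translation lengths, from these to the relative position of two axes, and from there to ping pong sets. The middle step uses a case-by-case formula for the translation length of a product \cite[Proposition 3.5]{C}. This is due to Paulin \cite{Paulin}, apart from one case which occupies the appendix of \cite{C}. The underlying geometry goes back to Culler and Morgan \cite[Lemma 2.6]{CM} and to Culler and Vogtmann \cite[Section 4]{CV}, and is developed further in \cite{C2} and \cite{DH}. Orzechowski \cite{O} avoids axes: he deduces freeness and discreteness from \eqref{stop} by computing the length of every word, using the axioms for length functions on trees and an induction with several cases. Markowitz \cite{M} treats any number of tree automorphisms by a different reduction.

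Here we go directly from traces to ping pong sets, using only Hensel's Lemma and the ultrametric inequality. The construction of the tree, the existence of axes and the product formulae all drop out, and are replaced by one computation with a diagonal matrix (Proposition \ref{key}).

The objects in that computation are classical. We let $\SL(K)$ act on the space of norms of Goldman and Iwahori \cite{GI}, and our sets are versions of Ford's isometric discs with adjusted radii. Gerritzen \cite{G} used such discs for non-archimedean Schottky groups; see Poineau and Turchetti \cite[Theorem 3.5.9]{PT}, and \cite[Proposition 4.4.2]{PT} for a related criterion in terms of multipliers and cross-ratios. What we add is the observation that \eqref{stop} supplies suitable radii at once. No result from these papers is needed.

\medskip

Section 2 fixes notation. Section 3 contains the computation, and Section 4 deduces Conder's theorem (Theorem \ref{main}). Section 5, which is not needed for that theorem, recovers its extension to locally finite trees \cite[Theorem 5.3]{C}.

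\section{Background}

Throughout, $K$ is a non-archimedean local field of any characteristic, with valuation $v\colon K^\times\to\zz$ and absolute value $|x|=q^{-v(x)}$, where $q>1$. Its ring of integers $\oo=\{x\in K:|x|\le 1\}$ is compact. Hensel's Lemma states that, for a polynomial over $\oo$, each simple root in the residue field lifts to a root in $\oo$; see \cite[Chapter 4]{LF}.

To $Z\in\SL(K)$ we attach the non-negative integer
\begin{equation}\label{length}
l(Z)=-2\min\{0,v(\tr Z)\}, \qquad\text{so that}\qquad q^{l(Z)/2}=\max\{1,|\tr Z|\}.
\end{equation}
This is the translation length of $Z$ on the Bruhat-Tits tree \cite[Proposition II.3.15]{MS}. The algorithm of \cite{C} evaluates $l$ by this formula, and we take it as the definition.

A \textit{norm} on $K^2$ is a map $N\colon K^2\to[0,\infty)$ which vanishes only at $0$ and satisfies
$$N(xw)=|x|N(w), \qquad N(w+w')\le\max\{N(w),N(w')\}$$
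for all $x\in K$ and $w,w'\in K^2$. As with the absolute value, the inequality is an equality whenever $N(w)\ne N(w')$. Let $\NN$ be the set of norms, with the topology of pointwise convergence, and let $\SL(K)$ act on it by $(gN)(w)=N(g^{-1}w)$. If $e_1,e_2$ is the standard basis, then
$$|N(w)-N(w')|\le N(w-w')\le\max_{i=1,2}|w_i-w_i'|\,N(e_i).$$
Hence $N(w)$ is jointly continuous in $N$ and $w$, and so the action is continuous.

\section{Discrete and free subgroups}

We begin with two standard lemmas, one for each answer that the algorithm can give; compare \cite[Corollary 3.2 and Lemma 3.3]{C}.

\begin{lem}\label{elliptic}
If $G=\langle Z,W\rangle\le\SL(K)$ and $l(Z)=0$, then $G$ is not both discrete and free of rank two.
\end{lem}
\begin{proof}
Since $Z^2=(\tr Z)Z-I$ and $\tr Z\in\oo$, the positive powers of $Z$ lie in the compact set $\oo I+\oo Z$. Some subsequence $Z^{n_k}$ therefore converges in $\SL(K)$, and then $Z^{n_{k+1}-n_k}\to I$. If $G$ is discrete, it follows that $Z$ has finite order. If $G$ is also free, then $Z=I$ and $G$ is cyclic.
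\end{proof}

Let a topological group act continuously on a space $\Omega$. We call two of its elements $X,Y$ a \textit{ping pong pair} on $\Omega$ if there are pairwise disjoint closed sets $U_+,U_-,V_+,V_-$, whose union is not all of $\Omega$, such that
\begin{equation}\label{pp}
X(\Omega\setminus U_-)\subseteq U_+ \qquad\text{and}\qquad Y(\Omega\setminus V_-)\subseteq V_+.
\end{equation}
Taking complements gives $X^{-1}(\Omega\setminus U_+)\subseteq U_-$ and $Y^{-1}(\Omega\setminus V_+)\subseteq V_-$. Applying the four inclusions to a point outside the union shows that the four sets are non-empty and that $X,Y\neq 1$. These are the conditions placed on a pair in \cite[Lemma 3.3]{C}.

\begin{lem}[The Ping Pong Lemma]\label{PPL}
A ping pong pair generates a discrete free group of rank two.
\end{lem}
\begin{proof}
Let $D$ be the complement of the four sets, and take $\omega\in D$. Assign $U_\pm$ to the letter $X^{\pm1}$ and $V_\pm$ to $Y^{\pm1}$. By induction on length, a non-empty reduced word sends $\omega$ into the set assigned to its leftmost letter. So no such word lies in $\{g:g\omega\in D\}$, which is an open neighbourhood of the identity.
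\end{proof}

The next proposition is the main step.

\begin{prop}\label{key}
Let $X,Y\in\SL(K)$ satisfy
$$1<|\tr X|\le|\tr Y|<|\tr X|\cdot\min\{|\tr (XY)|,|\tr (X^{-1}Y)|\}.$$
Then $X,Y$ is a ping pong pair on $\NN$.
\end{prop}
\begin{proof}
Put $L=|\tr X|$. By Hensel's Lemma, $u^2-u+(\tr X)^{-2}$ has a root $u\in K$ with $|u|=1$. Then $\lambda=u\tr X$ is an eigenvalue of $X$ with $|\lambda|=L>1$. So, in some basis $e,f$ of $K^2$,
$$X=\begin{bmatrix}\lambda&0\\0&\lambda^{-1}\end{bmatrix},\qquad Y=\begin{bmatrix}a&b\\c&d\end{bmatrix}.$$

By hypothesis, $\lambda\tr(XY)=\lambda^2a+d$ has larger absolute value than $a+d$. Hence so does their difference $(\lambda^2-1)a$; that is, $L^2|a|>|a+d|$. It follows that $|d|\le\max\{|a+d|,|a|\}<L^2|a|$. The same argument with $\lambda\tr(X^{-1}Y)=a+\lambda^2d$ gives $|a|<L^2|d|$. We may therefore write $|a|=st$ and $|d|=s/t$ with $s,t$ positive real numbers, and then
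\begin{equation}\label{st}
1/L<t<L \qquad\text{and}\qquad s>1,
\end{equation}
the latter because $L\le|a+d|\le s\max\{t,1/t\}<sL$. In particular $bc=ad-1\ne0$, so we can rescale $f$ to make $c=1$, leaving $a$ and $d$ unchanged. Now
$$Ye=ae+f \qquad\text{and}\qquad Y^{-1}e=de-f.$$

Define closed subsets of $\NN$ by
\begin{align*}
U_+&=\left\{N:\frac{N(f)}{N(e)}\ge sL\right\}, & V_+&=\left\{N:\frac{N(Ye)}{N(e)}\le t\right\},\\
U_-&=\left\{N:\frac{N(f)}{N(e)}\le \frac{s}{L}\right\}, & V_-&=\left\{N:\frac{N(Y^{-1}e)}{N(e)}\le \frac1t\right\}.
\end{align*}
The inclusions \eqref{pp} hold because
$$\frac{(XN)(f)}{(XN)(e)}=L^2\,\frac{N(f)}{N(e)} \qquad\text{and}\qquad \frac{(YN)(Ye)}{(YN)(e)}=\frac{N(e)}{N(Y^{-1}e)}.$$

The sets $U_+$ and $U_-$ are disjoint since $L>1$. For the other intersections, scale $N$ so that $N(e)=1$. As $s>1$, the ultrametric inequality gives
\begin{align*}
N\in V_+ &\implies N(ae+f)<N(ae) \implies N(f)=st,\\
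N\in V_- &\implies N(de-f)<N(de) \implies N(f)=s/t.
\end{align*}
By \eqref{st}, both values lie strictly between $s/L$ and $sL$, so $V_+\cup V_-$ misses $U_+\cup U_-$. If $N$ lay in $V_+\cap V_-$, then we would have $t=1$, and hence the contradiction $|a+d|=N(Ye+Y^{-1}e)\le1$.

Finally, the norm $N(xe+yf)=\max\{|x|,s|y|\}$ has $N(e)=1$, $N(f)=s$, $N(Ye)\ge st>t$ and $N(Y^{-1}e)\ge s/t>1/t$. It lies in none of the four sets.
\end{proof}

\section{The algorithm}

We can now state \cite[Algorithm 4.1]{C} and prove that it works.

\begin{alg}[Conder]\label{alg}
The input is a pair $A,B\in\SL(K)$.
\begin{enumerate}[label={$(\arabic*)$}]
\item Start with $(X,Y)=(A,B)$. Answer false if either element has $l=0$.
\item Interchange $X$ and $Y$, if necessary, so that $l(X)\le l(Y)$.
\item Let $m$ be the smaller of $l(XY)$ and $l(X^{-1}Y)$.
\item Answer false if $m=0$.
\item If $m\le l(Y)-l(X)$, choose $Z\in\{XY,X^{-1}Y\}$ with $l(Z)=m$, and go back to $(2)$ with $(X,Z)$ in place of $(X,Y)$.
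\item Otherwise answer true, and output $(X,Y)$.
\end{enumerate}
\end{alg}

\begin{thm}\label{main}
Let $K$ be a non-archimedean local field, let $A,B\in\SL(K)$ and put $G=\langle A,B\rangle$. Algorithm \ref{alg} halts, and it answers true if and only if $G$ is discrete and free of rank two. In that case its output is a ping pong pair which generates $G$.
\end{thm}
\begin{proof}
The pairs $(X,Y)$, $(X,XY)$ and $(X,X^{-1}Y)$ generate the same group. So, at each visit to step $(2)$, the elements $X$ and $Y$ generate $G$, and by steps $(1)$ and $(4)$ they have positive length. Each replacement in step $(5)$ lowers the positive integer $l(X)+l(Y)$, so the algorithm halts.

If the answer is false, then some member of a generating pair of $G$ has length zero, and Lemma \ref{elliptic} applies. If the answer is true, then \eqref{stop} holds and all four lengths in it are positive. By \eqref{length}, this is the hypothesis of Proposition \ref{key}. Thus $X,Y$ is a ping pong pair, and Lemma \ref{PPL} applies.
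\end{proof}

Run on lifts to $\SL(K)$, the algorithm also decides the question for subgroups of $\PSL(K)$. Indeed, $-I$ acts trivially on $\NN$, so ping pong pairs descend to $\PSL(K)$, as does the convergence $Z^{n_{k+1}-n_k}\to I$ used in Lemma \ref{elliptic}.

An example shows why we work with norms and not with the projective line. Over $\qq_2$, with $|2|=1/2$, the matrices
$$X=\begin{bmatrix}1/2&0\\0&2\end{bmatrix},\qquad Y=\begin{bmatrix}1/2&-1/2\\1&1\end{bmatrix}$$
are accepted on the first pass, with $L=2$ and $s=t=\sqrt2$. Substituting the seminorm $xe+yf\mapsto|x+yz|$ for $N$ turns $U_+,U_-,V_+,V_-$ into the discs
$$|z|\ge4,\qquad |z|\le\tfrac12,\qquad |z+\tfrac12|\le1,\qquad |z-1|\le\tfrac12.$$
With $\infty$ included in the first, these cover $\mathbb{P}^1(\qq_2)$. Passing to $\NN$ supplies the outside point which the Ping Pong Lemma requires.

\section{Generalisation to trees}

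Let $T$ be a locally finite simplicial tree with edges of length one, and give its group ${\rm Isom}(T)$ of simplicial isometries the topology of pointwise convergence. This group acts continuously on $T$, and after subdividing we may assume that it inverts no edge. In this section $l(g)$ denotes the minimum of $d(p,gp)$ over all vertices $p$. If $l(g)>0$, then $g$ preserves a line $\Axis(g)$ and translates it by $l(g)$ \cite[Chapter I, Proposition 24]{Serre}.

The product formulae are unnecessary here too. The following proof is the geometric argument of \cite[Section 4]{CV} and \cite[Lemma 2.6]{CM}, cut down to the one inequality that is needed. Applied to the Bruhat-Tits tree, it also shows that the output of Algorithm \ref{alg} is a ping pong pair on that tree.

\begin{prop}\label{treekey}
If $X,Y\in{\rm Isom}(T)$ satisfy \eqref{stop}, then they form a ping pong pair on $T$.
\end{prop}
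\begin{proof}
Suppose that the two axes share a path $[p,p']$ of $l(X)$ edges, labelled so that $Y$ translates from $p$ towards $p'$. Then $p'=X^{\varepsilon}p$ for some $\varepsilon=\pm1$, and $p'\in[p,Yp]$. Thus
$$l(X^{-\varepsilon}Y)\le d(X^{\varepsilon}p,Yp)=l(Y)-l(X),$$
contrary to \eqref{stop}.

Let $P\subseteq\Axis(X)$ and $Q\subseteq\Axis(Y)$ be the sets of points nearest to the other axis. They both equal the intersection of the axes, or else are the two ends of the bridge between them. So they are segments of the same length $\Delta<l(X)\le l(Y)$. Identify each axis isometrically with $\rr$, oriented by its translation, with the midpoint of $P$ or $Q$ as origin. The nearest point projections onto the axes become continuous maps $x,y\colon T\to\rr$ with $x(Xp)=x(p)+l(X)$ and $y(Yp)=y(p)+l(Y)$. Hence \eqref{pp} holds for the closed sets
$$U_\pm=\{p:\pm x(p)\ge l(X)/2\},\qquad V_\pm=\{p:\pm y(p)\ge l(Y)/2\}.$$
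Clearly $U_+\cap U_-=V_+\cap V_-=\varnothing$. A point $p\in U_+\cup U_-$ projects to $\Axis(X)$ outside $P$. Its shortest path to $\Axis(Y)$ therefore runs along $\Axis(X)$ to $P$, crosses the bridge if there is one, and ends in $Q$. So $|y(p)|\le\Delta/2$ and $p\notin V_+\cup V_-$. The midpoint of $P$ has $x=y=0$, and lies in none of the four sets.
\end{proof}

\begin{thm}
Theorem \ref{main} remains true with ${\rm Isom}(T)$ in place of $\SL(K)$, given a way to evaluate $l$.
\end{thm}
\begin{proof}
If $l(Z)=0$, then $Z$ fixes a vertex and permutes the finitely many vertices of each ball about it, so $Z^{n!}\to1$. The conclusion of Lemma \ref{elliptic} follows as before. Now repeat the proof of Theorem \ref{main}, using Proposition \ref{treekey} in place of Proposition \ref{key}.
\end{proof}

\end{document}
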